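\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pu}{\partial_u}
\newcommand{\pv}{\partial_v}
\newcommand{\pr}{\partial_r}
\newcommand{\Scrip}{\mathcal I^+}
\newcommand{\Scrim}{\mathcal I^-}
\newcommand{\Cin}{\mathcal C}
\newcommand{\A}{\mathscr A}
\newcommand{\PP}{\mathcal P}
\newcommand{\rr}{\mathfrak r}

\title{From the Failure of Peeling to Late-Time Tails:\\ Linearised Gravity Around Schwarzschild up to Timelike Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kehrberger described, up to a finite retarded time, the linearised gravitational field around Schwarzschild that arises from scattering data modelling $N$ infalling masses with no incoming radiation. We continue this description to future timelike infinity. We obtain the leading term of both extremal Weyl components, summed over all angular modes, uniformly from the event horizon to $\Scrip$.

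For hyperbolic orbits, $r\Psi_4$ decays like $u^{-3}$ along $\Scrip$, and $\Psi_0$ and $\Psi_4$ decay like $t^{-4}$ at fixed radius, with explicit coefficients. These rates are three powers slower than Price's law. This proves, in the linearised theory, a prediction of Gajic and Kehrberger. The result follows from a formula that expresses the late radiation field as an integral over its own past, and which also covers parabolic orbits and data with no asymptotic expansion.
\end{abstract}

\tableofcontents

\section{Introduction}
We study the solutions of linearised gravity around Schwarzschild that were constructed in \cite{IV,V} from data on $\Scrim$ and on an ingoing null cone $\Cin$. We extend the data along $\Cin$ to the event horizon $\mathcal H^+$ in an arbitrary smooth way. For data modelling hyperbolic orbits, we prove the following.
\begin{enumerate}[label=(\roman*),leftmargin=*]
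\item Along $\Scrip$, $r\Psi_4$ decays exactly like $u^{-3}$ as $u\to+\infty$. Every angular mode contributes at this order.
\item At fixed radius, $\Psi_0$ and $\Psi_4$ decay exactly like $t^{-4}$, and their $\ell$-th modes like $t^{-\ell-2}$. Along $\mathcal H^+$, in a regular frame, $\Psi_0$ decays like $v^{-5}$ and $\Psi_4$ like $v^{-4}$.
\item An explicit profile approximates each of $\Psi_0$ and $\Psi_4$ uniformly between $\mathcal H^+$ and $\Scrip$.
\item All coefficients are given in terms of the mass $M$ and the limit of $r^3\Psi_0$ at $\Scrim$. They do not depend on how the data were extended.
\end{enumerate}
The precise statements are Theorem~\ref{thm}, which treats a larger class of data, and Corollary~\ref{cor}.

\subsection{Early and late times}
\subsubsection{The failure of peeling}
Write $\alpha^{[2]}$ and $\alpha^{[-2]}$ for the tensorial versions of $\Psi_0$ and $\Psi_4$. The data of \cite{IV} satisfy $\alpha^{[2]}\sim\A r^{-3}$ and $\alpha^{[-2]}\sim\underline{\mathscr B}r^{-4}$ along $\Cin$. Theorem~3.1 of \cite{IV}, proved in full by Kehrberger and Masaood \cite{V}, concerns a fixed angular mode in the region $u\le-1$. It gives in particular
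\begin{align}
\lim_{v\to\infty}r^4\alpha^{[2]}_\ell&=\frac{2M(-1)^{\ell+1}\A_\ell}{(\ell-1)(\ell+2)},\label{old1}\\
\lim_{v\to\infty}r\alpha^{[-2]}_\ell&=\frac{2(-1)^{\ell+1}}{|u|^3}\Big(\frac{\underline{\mathscr B}_\ell}{\ell(\ell+1)}+2M\frac{(\ell-2)!}{(\ell+2)!}\overline{\A}_\ell\Big)+O(|u|^{-3-\epsilon})\quad(u\to-\infty).\label{old2}
\end{align}
The bar reverses the sign of the magnetic part. Kadar and Kehrberger \cite{KK} later summed these expansions over $\ell$, again up to a finite retarded time.

\subsubsection{Price's law and its predicted failure}
For compactly supported data, late-time decay follows Price's law \cite{Price}. This was proved for scalar waves in \cite{AAGb,Hintz} and for the Teukolsky equation in \cite{MZa,MZb,Millet}. It gives $r\Psi_4\sim u^{-6}$ along $\Scrip$ and $t^{-7}$ at fixed radius. These precise asymptotics require more regularity at $\Scrip$ than \eqref{old1} allows.

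Building on the spherically symmetric scalar result \cite{II}, Gajic and Kehrberger \cite{GK} argued heuristically that infalling masses lead instead to $u^{-3}$ for hyperbolic orbits and $u^{-11/3}$ for parabolic ones. See \cite[\S7]{IV} and \cite[\S1.1.2]{GKb}, and see \cite[\S1.6]{V} for a nonlinear conjecture.

Luk and Oh \cite{LO} have a general theory of tails for wave equations which admits logarithmic terms. It takes as input weak decay bounds and an expansion of the data towards $\Scrip$. Further results on scalar waves are in \cite{GKb,Aretakis}. In the physics literature, tails and the violation of peeling have been related within assumed asymptotic expansions \cite{BC,CR}. We know of no earlier proof of the predicted gravitational tails from the scattering data.

\subsection{What does this add?}
First, an observer at $\Scrip$ can hope to measure the limit $u\to+\infty$, whereas \eqref{old2} describes the limit $u\to-\infty$. We show that the $M\overline\A$-term of \eqref{old2} reappears at late times with the same coefficient, and that the $\underline{\mathscr B}$-term does not.

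Second, our proof needs no higher-order expansion towards $\Scrip$ and no Newman--Penrose charges. We pair the solution with a Minkowskian Riemann function, and this gives the tail directly from the earlier radiation field. The constants grow only polynomially in $\ell$, so the difficulty with summation described in \cite[\S5.5]{IV} does not arise.

\subsection{Structure of the paper}
After a short heuristic discussion in \S\ref{sec:phys}, we set up the problem and state the result in \S\ref{sec:setup}. Preliminary bounds are proved in \S\ref{sec:prelim}, the tail formula in \S\ref{sec:tail}, and the asymptotics of the curvature in \S\ref{sec:teuk}. We conclude in \S\ref{sec:concl}.

\section{The physical picture}\label{sec:phys}
This section is heuristic and is not used in the proofs. Consider a Minkowskian wave whose radiation field $F_0$ vanishes for retarded times $U>0$. Blanchet and Damour \cite{BD} showed that, to first order in $M$, backscattering adds to it the hereditary term $2M\int_0^\infty F_0''(U-y)\log y\dd y$. For $U>0$ this equals
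\[
-2M\int_{-\infty}^0\frac{F_0(U')}{(U-U')^2}\dd U'.
\]
For a localised $F_0$ one finds $-2MU^{-2}\int F_0$, which is the coefficient in the scalar Price law \cite{LOa,AAGb}. For hyperbolic orbits, however, the Regge--Wheeler radiation field tends to a nonzero constant in the past. The integral then decays only like $U^{-1}$, and two derivatives give the rate $U^{-3}$ for $r\Psi_4$.

This argument uses one term of a formal series in $M$ and ignores the black hole. We will show that it gives the true asymptotics at fixed $M$.

\section{The mathematical setup for the late-time problem}\label{sec:setup}
\subsection{Coordinates and conventions}
Let $M>0$, $D=1-2M/r$, $\rho=r+2M\log(\frac r{2M}-1)$, $u=\frac12(t-\rho)$, $v=\frac12(t+\rho)$ and $T=\pu+\pv$. After a time translation, $\Cin=\{v=0\}$. We work on $\mathcal D=\{v\ge0,\ r\ge2M\}$, which includes a part of $\mathcal H^+$.

Fix a smooth $\nu(r)\in[0,1]$ with $\nu=0$ for $r\le14M$ and $\nu=1$ for $r\ge15M$. Set
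\[
\tau=u-\int_r^\infty(1-\nu)D^{-1}\dd r'.
\]
Then $\tau=u$ for $r\ge15M$, and $\tau=v+u_0$ for $r\le14M$, where $u_0<-\rho(14M)$ is a constant. The sets $\{u\le u_0\}$ and $\{\tau\ge u_0\}$ cover $\mathcal D$ up to a relatively compact set. The derivative $\pr$ is always taken at fixed $\tau$, so that
\[
T=\partial_\tau,\qquad\pu=\nu T-D\pr,\qquad\pv=(1-\nu)T+D\pr .
\]

As in \cite{IV}, fields are symmetric tracefree two-tensors on the spheres, written in an orthonormal frame. An index $\ell\ge2$ denotes the projection to an angular mode, and
\[
L=\ell(\ell+1),\qquad\Lambda=L(L-2)=\tfrac{(\ell+2)!}{(\ell-2)!}.
\]
A bound with an exponent $m+$ holds with the exponent $m+\eta$ for every $\eta>0$, with a constant depending on $\eta$.

In proofs we work with one mode and usually omit the index. Then $|\cdot|$ is the $L^2(\mathbb S^2)$ norm, $C$ is independent of $\ell$, and
\[
f\lesssim g\quad\text{means}\quad f\le C_\ell\,g,\quad\text{where } C_\ell=O(\ell^{-N})\text{ for every }N.
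\]
Such sequences $C_\ell$ may be multiplied by powers of $L$ and raised to positive powers. A smooth field is $\lesssim1$ on compact sets. By Sobolev embedding on $\mathbb S^2$, a bound with $\lesssim$ sums to a pointwise bound on the full field and on each of its angular derivatives. All $O$-terms for fields are meant in this sense, unless $\ell$ is said to be fixed. For the Legendre polynomials we use $|P_\ell^{(k)}|\le L^k$ on $[-1,1]$.

\subsection{The Teukolsky and Regge--Wheeler equations}
Let $w=D/r^2$, $\gamma=2/r-6M/r^2$, $X=w^{-1}\pv$ and $Y=w^{-1}\pu$. In the normalisation of \cite{IV}, the Teukolsky equation of spin $s=\pm2$ is
\begin{equation}\label{teuk}
\pu\big(w^s\pv(r^{3+s}\alpha^{[s]}_\ell)\big)=w^{s+1}\Big(s(s+1)-L-\frac{2M}r(1+s)(1+2s)\Big)r^{3+s}\alpha^{[s]}_\ell .
\end{equation}
The quantity that is regular at $\mathcal H^+$ is $D^s\alpha^{[s]}$. Put
\[
B=rD^2\alpha^{[2]},\quad\Phi=Y^2B\quad(s=2),\qquad\qquad B=r\alpha^{[-2]},\quad\Phi=X^2B\quad(s=-2).
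\]
The following identities go back to Chandrasekhar \cite{Cha}; see \cite{DHR,Mas} for the physical-space theory.

\begin{lemma}
Each mode of $\Phi$ satisfies the Regge--Wheeler equation
\begin{equation}\label{RW}
\pu\pv\Phi+V\Phi=0,\qquad V=DW,\qquad W=\frac L{r^2}-\frac{6M}{r^3}\ge\frac L{2r^2}.
\end{equation}
Moreover,
\begin{align}
(\Lambda+6MT)(D^{-2}\alpha^{[-2]})&=r^{-5}Y^2\Phi&&(s=-2),\label{inv-}\\
(\Lambda-6MT)(D^2\alpha^{[2]})&=D^2r^{-5}X^2\Phi=r^{-1}(\pv+\gamma)\pv\Phi&&(s=2),\label{inv+}\\
-\pv\Phi&=(L-6M/r)YB+6MB&&(s=2).\label{first+}
\end{align}
\end{lemma}
\begin{proof}
We have $\pu w=\gamma w=-\pv w$. For $s=-2$, \eqref{teuk} therefore reads
\begin{equation}\label{c1}
(\pu-\gamma)XB=(2-L-6M/r)B.
\end{equation}
Apply $X$, using $X\pu=(\pu+\gamma)X$ and $X(1/r)=-1$. This gives
\begin{equation}\label{c2}
\pu\Phi=-(L-6M/r)XB+6MB.
\end{equation}
Applying $\pv$ to \eqref{c2} gives \eqref{RW}. Applying $\pu-\gamma$ and using \eqref{c1} gives $w^2Y^2\Phi=(\Lambda+6MT)B$, which is \eqref{inv-}. For $s=2$, \eqref{teuk} reads $(\pv+\gamma)YB=(2-L-6M/r)B$. This is \eqref{c1} after the substitution $(u,v)\mapsto(-v,-u)$, which yields the remaining identities.
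\end{proof}

\subsection{The class of scattering solutions}
Along $\Cin$, we write $O_\infty$ for a bound that persists under any number of angular derivatives and of tangential derivatives $r\frac{\mathrm d}{\mathrm dr}$.

\begin{definition}\label{def}
Let $0\le p<p'<1$. A smooth solution $\Phi$ of \eqref{RW} on $\mathcal D$ is \emph{admissible} if:
\begin{enumerate}[label=(\Roman*)]
\item $\Phi|_\Cin=a\,r^{-p}+O_\infty(r^{-p'})$ for a smooth tensor $a$ on $\mathbb S^2$, possibly zero;
\item $\int_0^{v_1}|\pv\Phi_\ell|^2\dd v\to0$ as $u\to-\infty$, for all $\ell$ and $v_1$.
\end{enumerate}
A solution of \eqref{teuk} with $D^s\alpha^{[s]}$ smooth on $\mathcal D$ is \emph{admissible} if its $\Phi$ is, and if, in the case $s=2$,
\begin{enumerate}[label=(\Roman*),start=3]
\item $r\alpha^{[2]}_\ell\to0$ as $u\to-\infty$, for all $\ell$ and $v$.
\end{enumerate}
\end{definition}
Conditions (II) and (III) say that there is \emph{no incoming radiation}. The scattering solutions of \cite[\S4 and Lemma~5.1]{IV} satisfy them. We take the solution as given, and refer to \cite{V} for its construction.

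\subsection{The main result}
Let $k_\ell(r)$ be the monic polynomial proportional to $P_\ell''(r/M-1)$. It is positive for $r\ge2M$. Let
\[
\lambda_\ell(\kappa)=\prod_{k=1}^\ell\frac{\kappa-k}{\kappa+k}.
\]

\begin{theorem}\label{thm}
Let $\alpha^{[s]}$ be admissible.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The radiation field $F(u)=\lim_{v\to\infty}\Phi$ exists for all $u$, is smooth and bounded, and satisfies
\begin{equation}\label{tail}
F(u)=G(u)+O(u^{-2+})\quad(u\ge1),\qquad G(u):=-M\int_{-\infty}^0\frac{F(\xi)}{(u-\xi)^2}\dd\xi .
\end{equation}
In terms of the data,
\begin{equation}\label{Gdata}
G(u)=-M\,\Gamma(1-p)\Gamma(1+p)\sum_\ell\lambda_\ell(p)a_\ell\;u^{-1-p}+O(u^{-1-p'+}),
\end{equation}
and \eqref{Gdata} may be differentiated any number of times.
\item Define
\begin{equation}\label{prof}
\mathfrak a^{[s]}_\ell(\tau,r)=\frac{(-1)^{\ell+1}r^{\ell-2}}{(\ell+2)!}\int_0^1\sigma^{\ell+s}(1-\sigma)^{\ell-s}\,G_\ell^{(\ell+1)}(\tau+r\sigma)\dd\sigma .
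\end{equation}
Then, uniformly in $\tau\ge1$ and $r\ge2M$,
\begin{align}
D^2\alpha^{[2]}&=D^2\sum_\ell\mathfrak a_\ell^{[2]}+O\big((\tau+r)^{-5+}\big),\label{main+}\\
D^{-2}\alpha^{[-2]}&=\sum_\ell\mathfrak a_\ell^{[-2]}+O\big(\tau^{-4+}(\tau+r)^{-1}\big).\label{main-}
\end{align}
\item Along $\Scrip$ and $\mathcal H^+$, respectively,
\[
\lim_{v\to\infty}r\alpha^{[-2]}=\sum_\ell\frac{G_\ell''(u)}\Lambda+O(u^{-4+}),\qquad D^2\alpha^{[2]}\big|_{\mathcal H^+}=\frac M{720}G^{(4)}_{\ell=2}(\tau)+O(\tau^{-6+}).
\]
\item For fixed $\ell$ and bounded $r$,
\[
D^s\alpha_\ell^{[s]}=D^{1+s/2}\,\frac{(-1)^{\ell+1}(\ell-2)!}{(2\ell+1)!}\,k_\ell(r)\,G_\ell^{(\ell+1)}(\tau)+O(\tau^{-\ell-3+}).
\]
\end{enumerate}
\end{theorem}

Since $\lambda_\ell(p)\ne0$, the radiation field of $\alpha^{[-2]}$ decays exactly like $u^{-3-p}$ whenever $a\ne0$. Parabolic orbits correspond to $p=2/3$ (see \cite[\S2.2]{IV}), which gives the predicted rate $u^{-11/3}$.

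Hyperbolic orbits correspond to $p=0$. By \cite[Lemma~5.1]{IV}, the data in the next statement are those of \cite[Theorem~3.1]{IV}, provided the error terms there can be differentiated.

\begin{cor}\label{cor}
Let $\alpha^{[\pm2]}$ be solutions with no incoming radiation and with $D^s\alpha^{[s]}$ smooth on $\mathcal D$. Suppose that, along $\Cin$,
\[
\alpha^{[2]}=\A r^{-3}+O_\infty(r^{-4}\log r),\qquad\alpha^{[-2]}=O_\infty(r^{-4}),\qquad X^2(r\alpha^{[-2]})\to2\overline\A
\]
as $r\to\infty$. Put $\A^{[2]}=\A$ and $\A^{[-2]}=\overline\A$. Then \eqref{main+} and \eqref{main-} hold with
\begin{equation}\label{hyp}
\mathfrak a_\ell^{[s]}=\frac{2M(-1)^{\ell+1}\A_\ell^{[s]}}{\ell+2}\,r^{\ell-2}\int_0^1\frac{\sigma^{\ell+s}(1-\sigma)^{\ell-s}}{(\tau+r\sigma)^{\ell+2}}\dd\sigma .
\end{equation}
Moreover,
\begin{align}
\lim_{v\to\infty}r\alpha^{[-2]}&=\frac{4M}{u^3}\sum_\ell(-1)^{\ell+1}\frac{(\ell-2)!}{(\ell+2)!}\,\overline\A_\ell+O(u^{-4+})&&\text{as }u\to+\infty,\label{new2}\\
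D^s\alpha^{[s]}&=-\frac M{10}D^{1+s/2}\A^{[s]}_{\ell=2}\,\tau^{-4}+O(\tau^{-5+})&&\text{for bounded }r,\notag\\
D^2\alpha^{[2]}&=-\frac{M^2}{15}\A_{\ell=2}\,v^{-5}+O(v^{-6+})&&\text{along }\mathcal H^+.\notag
\end{align}
\end{cor}

\section{Solving the late-time problem I: Preliminary estimates}\label{sec:prelim}
In this section and the next, $\Phi$ is any admissible solution of \eqref{RW}.

\subsection{Two basic identities}
By (I) and (II), each mode is bounded on every strip $\{v\le v_1\}$. Integrating \eqref{RW} from $\Scrim$ then gives
\begin{equation}\label{volt}
\pv\Phi(u,v)=-\int_{-\infty}^uV\Phi\,(u',v)\dd u'.
\end{equation}
Differentiating under the integral and using $|\pv^kV|\le C_kLr^{-2-k}$, we find by induction that, for $0\le\mu<1$,
\begin{equation}\label{transport}
|\Phi|\le Kr^\mu\quad\Longrightarrow\quad|\pv^k\Phi|\le C_kL^kKr^{\mu-k}.
\end{equation}
This implication holds on $\{r\ge14M\}$, and also on its intersection with $\{v\le v_1\}$ or $\{\tau\le\tau_1\}$.

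By \eqref{volt}, $T\Phi|_\Cin=O_\infty(r^{-1})$. By \eqref{transport}, each mode of $\pv T\Phi=\pv^2\Phi-V\Phi$ decays like $r^{-2}$ on strips. Hence \emph{all the fields $T^j\Phi$ are admissible}.

The second identity is the $r^p$-identity of Dafermos and Rodnianski \cite{DR}. If $\pu\pv\psi+V\psi=f$, then
\begin{equation}\label{rp}
\pu(r^q|\pv\psi|^2)+\pv(r^qV|\psi|^2)+qDr^{q-1}|\pv\psi|^2-D(r^qV)'|\psi|^2=2r^q\langle\pv\psi,f\rangle .
\end{equation}
For $r\ge14M$ we have $|(r^2V)'|\le CLr^{-2}$ and
\begin{equation}\label{Vsign}
\frac{rV'}V=-2+\frac{2M}{r-2M}+\frac{6M}{Lr-6M}\le-\frac74 .
\end{equation}
Finally, inverting $\rho(r)$ gives, for $\rho\ge1$,
\begin{equation}\label{Vexp}
\Big|V-\frac L{\rho^2}-MV_1\Big|\le CL\rho^{-4+},\qquad V_1:=\frac{4L\log(\rho/2M)-2L-6}{\rho^3}.
\end{equation}

\subsection{Comparison with a Minkowskian solution at early times}
By Legendre's equation, the Riemann function
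\[
\chi_\xi(u,v)=P_\ell\Big(\frac{u+v-2\xi}{v-u}\Big)
\]
is annihilated by $\pu\pv+L\rho^{-2}$. It equals $1$ on $u=\xi$ and $(-1)^\ell$ on $v=\xi$. For $f$ smooth on $(-\infty,0)$ and integrable near $0$, define
\begin{equation}\label{R}
\mathcal Rf(u,v)=f(u)+\int_u^0f(\xi)\,\partial_\xi\chi_\xi(u,v)\dd\xi\qquad(u<0\le v).
\end{equation}
Since $\partial_\xi\chi_\xi=-L/\rho$ at $\xi=u$, this is also annihilated by $\pu\pv+L\rho^{-2}$. It satisfies
\begin{equation}\label{Rbound}
|\mathcal Rf-f|+\rho|\pv\mathcal Rf|\le\frac{CL^2}\rho\int_u^0|f|\dd\xi .
\end{equation}

\begin{lemma}\label{early}
Let $p<\delta<p'$. There is a smooth $F^0$ on $(-\infty,0)$ with
\begin{equation}\label{F0}
\big|F^0-\lambda_\ell(p)a|u|^{-p}\big|\lesssim|u|^{-\delta}
\end{equation}
such that $|\Phi-\mathcal RF^0|\lesssim|u|^{-1+}$ for $u\le u_0$. In this region $|\Phi|\lesssim1$, the radiation field $F$ exists, and $|F-F^0|\lesssim|u|^{-1+}$. Moreover, $\int_0^\infty r^{3/2}|\pv\Phi|^2(u_0,v)\dd v\lesssim1$.
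\end{lemma}
\begin{proof}
Let $0\le\operatorname{Re}\kappa<1$. Insert $P_\ell(1-2y)={}_2F_1(-\ell,\ell+1;1;y)$ into \eqref{R} and integrate term by term:
\[
\mathcal R[\,|u|^{-\kappa}]=|u|^{-\kappa}\,{}_2F_1(-\ell,\ell+1;1-\kappa;|u|/\rho).
\]
On $\Cin$ we have $\rho=|u|$. By the Chu--Vandermonde identity, the right-hand side equals $|u|^{-\kappa}/\lambda_\ell(\kappa)$ there.

Multiply $\Phi|_\Cin-a|u|^{-p}$ by a cutoff that equals $1$ for $u\le u_0$ and $0$ for $u\ge u_0/2$. The result is $O_\infty(|u|^{-p'})$. By Fourier inversion in $\log|u|$, it equals $\int_{\mathbb R}m(\omega)|u|^{-\delta-i\omega}\dd\omega$, where $\int\langle\omega\rangle^k|m|\dd\omega\lesssim1$ for all $k$. Set
\[
F^0(u)=\lambda_\ell(p)a|u|^{-p}+\int_{\mathbb R}m(\omega)\lambda_\ell(\delta+i\omega)|u|^{-\delta-i\omega}\dd\omega .
\]
Since $|\lambda_\ell|\le1$ in the right half-plane, \eqref{F0} holds. By \eqref{Rbound}, $|\mathcal RF^0|\lesssim1$ and $|\pv\mathcal RF^0|\lesssim|u|\rho^{-2}$ for $u\le u_0$.

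For $u\le u_0$, the difference $\psi=\Phi-\mathcal RF^0$ vanishes on $\Cin$. It solves $\pu\pv\psi+V\psi=f$ with $|f|\lesssim r^{-3+}$. Integrate \eqref{rp} with $q=3/2$ over $(-\infty,u]\times[0,v_1]$. The flux at $\Scrim$ vanishes, since $r\pv\psi$ is bounded on the strip. The terms containing $V$ are nonnegative by \eqref{Vsign}. Young's inequality and the limit $v_1\to\infty$ give
\[
\int_0^\infty r^{3/2}|\pv\psi|^2\dd v\le C\int_{-\infty}^u\int_0^\infty r^{5/2}|f|^2\dd v\dd u'\lesssim|u|^{-3/2+}.
\]
By Cauchy--Schwarz, $\int_0^\infty|\pv\psi|\dd v\lesssim|u|^{-1+}$. All claims follow, because $\mathcal RF^0\to F^0$ as $v\to\infty$.
\end{proof}

\subsection{Interpolation and the near zone}
Let $\rr=r/(\tau+r)$. Call a field $\psi$ on $\{\tau\ge1\}$ \emph{tame} if there is an $N$ such that $|(\tau T)^j(r\pr)^k\psi|\lesssim\tau^N$ for all $j,k$. We write
\[
\psi\in\mathcal S^\beta\qquad\text{if $\psi$ is tame and}\qquad|\psi|\lesssim\tau^{-\beta+}\rr^3 .
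\]

\begin{lemma}\label{interp}
Let $\psi$ be tame, and let $\mathfrak w=\tau^\mu\rr^m$ or $\mathfrak w=\tau^\mu r^{1/2}$. Suppose $|\psi|\lesssim\tau^{0+}\mathfrak w$ in the $L^2$ mean over unit squares in $(\log\tau,\log r)$. Then $|(\tau T)^j(r\pr)^k\psi|\lesssim\tau^{0+}\mathfrak w$ pointwise, for all $j,k$.
\end{lemma}
\begin{proof}
On a unit square, $\|\psi\|_{C^k}\le C\|\psi\|_{L^2}^{1-\theta}\|\psi\|_{C^n}^\theta$ for any $\theta\in(0,1)$ and $n=n(k,\theta)$ large. Since $\mathfrak w$ is bounded below by a multiple of a power of $\tau$, the loss is at most $\tau^{C\theta}$.
\end{proof}

In the coordinates $(\tau,r)$, with $b=\nu(1-\nu)/D$, we have
\begin{equation}\label{P}
\PP:=D^{-1}(\pu\pv+V)=bT^2+(2\nu-1)T\pr+\nu'T-r^{-2}\mathcal L,\qquad\mathcal L:=r^2(\pr D\pr-W).
\end{equation}

\begin{lemma}\label{ell}
Fix an integer $n\ge2$ and consider the modes $\ell\ge n$. Let $\psi$ be tame with $|\psi|\lesssim\tau^{-\beta+}$. Suppose $|r^2\PP\psi|\lesssim\tau^{-\beta+}\rr^{n+1}$ for $r\le\tau$. Then $|\psi|\lesssim\tau^{-\beta+}\rr^{n+1}$.
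\end{lemma}
\begin{proof}
We compute
\[
\mathcal Lr^\mu=\Big(\mu(\mu-1)-L-\frac{2M}r(\mu-3)(\mu+1)\Big)r^\mu .
\]
The bracket is affine in $2M/r\in[0,1]$, with end values $\mu(\mu-1)-L$ and $\mu+3-L$. For $0\le\mu<n+1$ it is therefore at most $-c_\mu<0$, uniformly in $\ell\ge n$.

A real function $g$ with $\mathcal Lg>0$ has no positive maximum in $[2M,\tau)$. At an interior point this follows from $W>0$. At $r=2M$ it follows from $\mathcal Lg=r^2(D'g'-Wg)$ and $g'\le0$. Applying this to $\langle\psi,e\rangle-K(r/\tau)^\mu$, for unit vectors $e$ and suitable $K$, gives
\[
|\psi(\tau,r)|\le\Big(\frac r\tau\Big)^\mu\Big(|\psi(\tau,\tau)|+c_\mu^{-1}\sup_{r'\le\tau}\Big(\frac\tau{r'}\Big)^\mu|\mathcal L\psi|\Big)\qquad(r\le\tau).
\]

Suppose $|\psi|\lesssim\tau^{-\beta+}\rr^m$ for an integer $0\le m\le n$. By Lemma~\ref{interp} and \eqref{P}, $|\mathcal L\psi|\lesssim\tau^{-\beta+}\rr^{m+1}$ for $r\le\tau$. Taking $\mu<m+1$ close to $m+1$ gives $|\psi|\lesssim\tau^{-\beta+}\rr^{m+1}$. The lemma follows by induction.
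\end{proof}

\subsection{A first bound at late times}
For a mode $\phi$ of a solution of \eqref{RW}, and for $q=1,2$, define on the slices of constant $\tau$
\[
E_0[\phi]=\int_{2M}^\infty\Big(b|T\phi|^2+|\pr\phi|^2+\frac L{r^2}|\phi|^2\Big)\dd r,\qquad E_q[\phi]=E_0[\phi]+\int_{15M}^\infty r^q|\pr\phi|^2\dd r .
\]
The only estimates for \eqref{RW} that we quote are energy boundedness and integrated local energy decay, in the form proved by Dafermos, Holzegel and Rodnianski \cite[Theorem~1 and \S11]{DHR}. For $u_0\le\tau_1\le\tau_2$, and with constants independent of $\ell$,
\begin{gather}
E_0[\phi](\tau_2)\le CE_0[\phi](\tau_1),\label{bdd}\\
\int_{\tau_1}^{\tau_2}\int_{2M}^{16M}\big(|T\phi|^2+|\pr\phi|^2+L|\phi|^2\big)\dd r\dd\tau\le C\big(E_0[\phi]+E_0[T\phi]\big)(\tau_1).\label{iled}
\end{gather}
They are stated in \cite{DHR} for pairs of null cones. Our slices differ from such pairs only in $14M\le r\le15M$, where the two fluxes are comparable by conservation of the $T$-energy.

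Apply \eqref{rp} to $\phi$ times a cutoff that vanishes for $r\le15M$ and equals $1$ for $r\ge16M$. With \eqref{iled} and \eqref{Vsign} we obtain
\begin{equation}\label{hier}
E_q[\phi](\tau_2)+\int_{\tau_1}^{\tau_2}E_{q-1}[\phi]\dd\tau\le C\big(E_q[\phi]+E_0[T\phi]\big)(\tau_1),\qquad q=1,2 .
\end{equation}
For $q=2$, the term containing $(r^2V)'$ is controlled by the case $q=1$.

\begin{prop}\label{weak}
We have $|\Phi|\lesssim\langle\tau\rangle^{0+}$ for $\tau\ge u_0$, and $\Phi\in\mathcal S^0$. The radiation field $F$ exists and is smooth on $\mathbb R$, and $T^j\Phi\to F^{(j)}$ as $v\to\infty$.
\end{prop}
\begin{proof}
Let $\phi_j=T^j\Phi$. The gain of decay for time derivatives in Step~2 is a version of the arguments of \cite{Schlue,Mos,AAGa}.

\emph{Step 1: Uniform bounds.} Lemma~\ref{early} applies to each $\phi_j$, so $E_1[\phi_j](u_0)\lesssim1$. By \eqref{hier} and \eqref{bdd}, $E_1[\phi_j]\lesssim1$ and $E_0[\phi_j]\lesssim\langle\tau\rangle^{-1}$. The first bound gives $|\phi_j|\lesssim r^{1/4}$ on $\mathcal D$. By \eqref{transport}, the function $r^{1/2}\pr\phi_j$ is then $\lesssim1$ in every Sobolev space $H^n$ of the variable $\log r\ge\log15M$, uniformly in $\tau$. Its squared $L^2$ norm is at most $E_0[\phi_j]$.

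For $r\ge15M$ the equation reads $\pr\phi_{j+1}=\pr(D\pr\phi_j)-W\phi_j$. Interpolating $H^1$ between $L^2$ and $H^n$, we conclude that for $m\ge0$
\begin{equation}\label{gain}
E_0[\phi_j]+E_0[\phi_{j+1}]\lesssim\langle\tau\rangle^{-m+}\quad\Longrightarrow\quad E_2[\phi_{j+1}]\lesssim\langle\tau\rangle^{-m+}.
\end{equation}

\emph{Step 2: Time derivatives.} We claim that $E_0[\phi_j]\lesssim\langle\tau\rangle^{-1-2n+}$ whenever $j\ge n$. The case $n=0$ is in Step~1. Assume the claim for $n$, and let $j\ge n+1$. By \eqref{gain} and \eqref{hier} with $q=2$, there is $\tau'\in[\tau/4,\tau/2]$ with
\[
(E_1[\phi_j]+E_1[\phi_{j+1}])(\tau')\lesssim\tau^{-2-2n+}.
\]
Now \eqref{hier} with $q=1$ on $[\tau',\tau]$, together with \eqref{bdd}, gives the claim for $n+1$.

For $j\ge1$ we thus have $E_0[\phi_j]\lesssim\langle\tau\rangle^{-1-2j+}$ and $E_2[\phi_j]\lesssim\langle\tau\rangle^{1-2j+}$. Since $\sup_r|\phi|^2\le C(E_0E_2)^{1/2}$, we get
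\begin{equation}\label{Tj}
|\phi_j|\lesssim\langle\tau\rangle^{-j+}.
\end{equation}
Also $\phi_j$ has a limit as $r\to\infty$, because $E_2[\phi_j]$ is finite. Integrating in $\tau$ from $u_0$ extends both statements to $j=0$. The claims on $F$ follow by dominated convergence, using Lemma~\ref{early} for $u\le u_0$.

\emph{Step 3: Radial derivatives.} By \eqref{Tj} and \eqref{transport}, $|(r\pr)^k\phi_j|\lesssim\langle\tau\rangle$ for $r\ge14M$. For $r\le14M$ and $k\ge1$, differentiating \eqref{P} gives
\[
\big|(T+D\pr+kD')\pr^k\phi_j\big|\le C_kL\sum_{i<k}|\pr^i\phi_j| .
\]
Here $D'$ has a positive lower bound, which is the red-shift. The backward integral curves of $T+D\pr$ stay in $r\le14M$ until they reach $\tau=u_0$. By induction on $k$, the bound $|(r\pr)^k\phi_j|\lesssim\langle\tau\rangle$ holds for all $r$.

Interpolating this with \eqref{Tj} on unit intervals in $\log r$ gives $|(r\pr)^k\phi_j|\lesssim\tau^{-j+}$ for $\tau\ge1$. So $\Phi$ is tame, and Lemma~\ref{ell} with $n=2$ gives $\Phi\in\mathcal S^0$.
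\end{proof}

\section{Solving the late-time problem II: The tail integral}\label{sec:tail}
\subsection{From $\Scrip$ to the interior}
We first show that decay of the radiation field forces the same decay everywhere.

\begin{lemma}\label{back}
Let $\beta\in\{1,2\}$, $\psi\in\mathcal S^0$ and $r^2\PP\psi\in\mathcal S^\beta$. Suppose $\psi_\infty=\lim_{r\to\infty}\psi$ exists and $|\psi_\infty|\lesssim\tau^{-\beta+}$. Then $\psi\in\mathcal S^\beta$.
\end{lemma}
\begin{proof}
By tameness, $T^j\psi\to\psi_\infty^{(j)}$ locally uniformly. Interpolation in $\log\tau$ gives $|\psi_\infty'|\lesssim\tau^{-1-\beta+}$. Let $f=\PP\psi$ and
\[
\mathcal E(\tau)=\int_{2M}^\infty\big(b|T\psi|^2+D|\pr\psi|^2+W|\psi|^2\big)\dd r .
\]
Multiplying \eqref{P} by $2T\psi$ gives
\[
\mathcal E'=-|\psi_\infty'|^2-|T\psi|^2_{r=2M}+2\int_{2M}^\infty\langle T\psi,f\rangle\dd r .
\]

Note that $\int r^{-2}\rr^6\dd r\le C/\tau$. By Lemma~\ref{interp}, $\mathcal E\lesssim\tau^{-1+}$, and the horizon term is $\lesssim\tau^{-8+}$. Likewise $\|r(\tau T)^jf\|_{L^2(\mathrm dr)}\lesssim\tau^{-1/2-\beta+}$.

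Integrate the identity from $\tau$ to $\infty$, and move $T$ onto $f$ by parts. Use $\|\psi/r\|_{L^2(\mathrm dr)}^2\le\mathcal E$ and Young's inequality. With $\mathcal E^*(\tau)=\sup_{\tau'\ge\tau}\mathcal E(\tau')$, we get
\[
\mathcal E(\tau)-\tfrac12\mathcal E^*(\tau)\lesssim\tau^{-1-2\beta+},\qquad\text{hence}\qquad\mathcal E^*\lesssim\tau^{-1-2\beta+}.
\]
Lemma~\ref{interp} now gives $|(r\pr)^k\psi|\lesssim r^{1/2}\tau^{-1/2-\beta+}$. In particular $|\psi|\lesssim\tau^{-\beta+}$ for $r\le\max(\tau,15M)$.

For $r\ge15M$, \eqref{P} gives $|T\pr\psi|\lesssim r^{-3/2}\tau^{-1/2-\beta+}$. Integrating from $\tau=\infty$ yields $|\pr\psi|\lesssim r^{-3/2}\tau^{1/2-\beta+}$. Integrating this outwards from $r=\max(\tau,15M)$ shows that $|\psi|\lesssim\tau^{-\beta+}$ everywhere. Lemma~\ref{ell} with $n=2$ finishes the proof.
\end{proof}

\subsection{The backscattering kernel}
The next computation explains why the kernel in \eqref{tail} does not depend on $\ell$.

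\begin{lemma}\label{kernel}
For $\xi<u_*$,
\[
I(\xi):=\int_{u_*}^\infty\int_{-\infty}^\xi V_1\,\chi_{u_*}\chi_\xi\dd u\dd v=\frac1{u_*-\xi}.
\]
\end{lemma}
\begin{proof}
Let $d=2(u_*-\xi)$, $z=(t-2u_*)/\rho$ and $z'=(t-2\xi)/\rho$. The domain becomes $-1\le z<z'\le1$. Also $\rho=d/(z'-z)$ and $\rho^{-3}\dd u\dd v=(2d)^{-1}\dd z\dd z'$. The integrand extends symmetrically to the full square, and constant terms drop out because $\int_{-1}^1P_\ell=0$. Hence
\[
I=-\frac Ld\,J,\qquad J=\int_{-1}^1\int_{-1}^1P_\ell(z)P_\ell(z')\log|z-z'|\dd z\dd z' .
\]

Let $Q_\ell(z)=\frac12\,\mathrm{p.v.}\int_{-1}^1P_\ell(z')(z-z')^{-1}\dd z'$ be the Legendre function of the second kind. Legendre's equation and an integration by parts give $LJ=2\int(1-z^2)P_\ell'Q_\ell$. The Wronskian identity is $(1-z^2)(P_\ell Q_\ell'-P_\ell'Q_\ell)=1$. Symmetrising in $z$ and $z'$, we also have
\[
\int_{-1}^1(1-z^2)(P_\ell Q_\ell)'\dd z=2\int_{-1}^1zP_\ell Q_\ell\dd z=\frac12\Big(\int_{-1}^1P_\ell\dd z\Big)^2=0 .
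\]
Subtracting the integrated Wronskian identity gives $LJ=-2$. So $I=2/d$.
\end{proof}

\subsection{The radiation field at late times}
Iteration in the long-range part of the potential is a familiar heuristic for tails \cite{CLSY,Barack}. Here it is replaced by an exact identity whose remainder we can bound.

\begin{lemma}\label{wedge}
Let $\beta\in\{0,1\}$. If $\Phi\in\mathcal S^\beta$, then $|F(u)-G(u)|\lesssim u^{-1-\beta+}$ for $u\ge1$.
\end{lemma}
\begin{proof}
Let $u_*$ be large and $\mathcal W=\{u\le u_*\le v\}$. Put $\tilde\chi=\vartheta(\rho)\chi_{u_*}$, where $\vartheta$ is a cutoff with $\vartheta=0$ for $\rho\le1$ and $\vartheta=1$ for $\rho\ge2$. We integrate
\[
\pu(\tilde\chi\,\pv\Phi)-\pv(\Phi\,\pu\tilde\chi)=-\Phi\,(\pu\pv+V)\tilde\chi
\]
over $\mathcal W\cap\{v\le v_1\}$, and let $v_1\to\infty$.

\emph{Step 1: Boundary and cutoff terms.} Terms with a derivative of $\vartheta$ are supported in $\mathcal W\cap\{1\le\rho\le2\}$. This set has bounded size, and $|\Phi|\lesssim u_*^{-3+}$ on it. Up to such terms, the side $u=u_*$ contributes $\Phi(u_*,v_1)\to F(u_*)$. The side $v=u_*$ contributes nothing, because $\chi_{u_*}$ is constant there. The side $u=-\infty$ contributes nothing by (II).

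On the side $v=v_1$, use $z=(t-2u_*)/\rho$ as the variable. The contribution is $-\int_{-1}^1P_\ell'(z)\Phi\dd z$. At fixed $z\in(-1,1)$, we have $u\to-\infty$ and $t/\rho\to z$ as $v_1\to\infty$. Since $\mathcal R1=P_\ell(t/\rho)$, Lemma~\ref{early} and \eqref{Rbound} give $\Phi\to F^0(-\infty)P_\ell(z)$. As $\Phi$ is bounded on $\mathcal W$, the contribution tends to a multiple of $\int_{-1}^1P_\ell'P_\ell=0$. Therefore
\begin{equation}\label{green}
F(u_*)=-\iint_{\mathcal W}\Big(V-\frac L{\rho^2}\Big)\tilde\chi\,\Phi\dd u\dd v+O(u_*^{-3+}).
\end{equation}

\emph{Step 2: The part $u\ge u_0$.} On the support of the integrand, $|\Phi|\lesssim\langle u\rangle^{-\beta+}(\rho/v)^3$. By \eqref{Vexp}, this part of the integral is
\[
\lesssim\int_{u_0}^{u_*}\langle u\rangle^{-\beta+}\dd u\int_{u_*}^\infty v^{-3+}\dd v\le Cu_*^{-1-\beta+}.
\]

\emph{Step 3: The part $u\le u_0$.} Here $\vartheta=1$ and $\rho=v+|u|$. We make three changes, each with an error $\lesssim u_*^{-2+}$.
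\begin{itemize}[leftmargin=*]
\item Replace $V-L\rho^{-2}$ by $MV_1$. The integrand changes by $\lesssim\rho^{-4+}$.
\item Replace $\Phi$ by $\mathcal RF^0$. The integrand changes by $\lesssim\rho^{-3+}|u|^{-1+}$.
\item Extend the integral to $u_0\le u<0$. There the integrand is $\lesssim v^{-3+}|u|^{-\delta}$.
\end{itemize}
Now insert \eqref{R}. Since $F^0$ is bounded near $-\infty$ and integrable near $0$, the integrals converge absolutely. By Fubini's theorem and Lemma~\ref{kernel},
\[
\int_{u_*}^\infty\int_{-\infty}^0V_1\,\chi_{u_*}\mathcal RF^0\dd u\dd v=\int_{-\infty}^0F^0(\xi)I'(\xi)\dd\xi=\int_{-\infty}^0\frac{F^0(\xi)}{(u_*-\xi)^2}\dd\xi .
\]
By Lemma~\ref{early}, replacing $F^0$ by $F$ causes another error $\lesssim u_*^{-2+}$. Inserting this into \eqref{green} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
We have $|F|\lesssim1$ on $(-\infty,0]$, so
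\begin{equation}\label{Gsym}
|G^{(k)}(u)|\lesssim u^{-1-k}\qquad\text{for each }k .
\end{equation}
Proposition~\ref{weak} and Lemma~\ref{wedge} with $\beta=0$ give $|F|\lesssim u^{-1+}$. Lemma~\ref{back} then gives $\Phi\in\mathcal S^1$. Lemma~\ref{wedge} with $\beta=1$ gives \eqref{tail}.

By Lemma~\ref{early}, the bound \eqref{F0} holds for $F$ as well, on all of $(-\infty,0)$ and for every $\delta\in(p,p')$. Since $\int_0^\infty y^{-p}(1+y)^{-2}\dd y=\Gamma(1-p)\Gamma(1+p)$, we obtain \eqref{Gdata} and its differentiated forms.
\end{proof}

\subsection{The global profile of the Regge--Wheeler field}
For $\tau\ge1$ define
\begin{equation}\label{Pi}
\Pi(\tau,r)=-\int_\tau^{\tau+r}\chi_\xi(\tau,\tau+r)G'(\xi)\dd\xi=-r\int_0^1P_\ell(1-2\sigma)G'(\tau+r\sigma)\dd\sigma .
\end{equation}
The first form shows that $\Pi$ solves the Minkowskian equation $\PP_0\Pi=0$, where $\PP_0=T\pr-\pr^2+Lr^{-2}$. It also shows that $\Pi\to G$ as $r\to\infty$. Subtracting such a profile from the solution is the strategy of \cite{LO,GKb}.

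\begin{prop}\label{global}
We have $\Pi\in\mathcal S^1$ and $\psi:=\Phi-\Pi\in\mathcal S^2$. Moreover, $|X^2\psi|\lesssim r^{0+}$ for $r\ge\max(\tau,15M)$.
\end{prop}
\begin{proof}
Let $\Theta''=P_\ell(1-2\sigma)$ with $\Theta(0)=\Theta'(0)=0$. Then $|\Theta|\le\sigma^2/2$. Since $\ell\ge2$, also $\Theta(1)=\Theta'(1)=0$. Hence
\begin{equation}\label{H}
\Pi=r^3H,\qquad H=-\int_0^1\Theta(\sigma)G'''(\tau+r\sigma)\dd\sigma .
\end{equation}
We have $\int_0^1\sigma^2(\tau+r\sigma)^{-4}\dd\sigma=\frac13\tau^{-1}(\tau+r)^{-3}$ and $\sigma/(\tau+r\sigma)\le1/(\tau+r)$. With \eqref{Gsym}, this gives
\[
|T^j\pr^kH|\lesssim\tau^{-1-j}(\tau+r)^{-3-k}.
\]
So $\Pi\in\mathcal S^1$. Next,
\[
\PP-\PP_0=\big(bT^2+2(\nu-1)T\pr+\nu'T\big)+2M\big(\pr r^{-1}\pr-3r^{-3}\big).
\]
The first bracket is supported in $r\le15M$, and each of its terms contains $T$. The second bracket maps $r^3H$ to $5r\pr H+r^2\pr^2H$. Thus
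\begin{equation}\label{PPi}
|(\tau T)^j(r\pr)^k(r^2\PP\Pi)|\lesssim\tau^{-1}(\tau+r)^{-1}\rr^3 .
\end{equation}
By \eqref{tail} and Lemma~\ref{back} with $\beta=2$, we get $\psi\in\mathcal S^2$.

For $r\ge15M$ we have $X=r^2\pr$, and \eqref{P} becomes
\[
TX\psi=X(wX\psi)-(L-6M/r)\psi-r^2\PP\Pi .
\]
The right-hand side and its $r\pr$-derivatives are $\lesssim\tau^{-2+}$. Integrating from $\tau=\infty$ gives $|(r\pr)^kX\psi|\lesssim\tau^{-1+}$.

Apply $X$ once more. The operator $X^2(w\,\cdot)$ is a polynomial in $r\pr$ with bounded coefficients, so \eqref{PPi} gives $|TX^2\psi|\lesssim\tau^{-1+}$. At $\tau=r$ we have $|X^2\psi|\lesssim r^{0+}$, because $\psi\in\mathcal S^2$. Integrating backwards in $\tau$ from there proves the last claim.
\end{proof}

\section{Solving the late-time problem III: The extremal curvature components}\label{sec:teuk}
\subsection{The Minkowskian profiles}
Rodrigues' formula turns \eqref{Pi} into
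\begin{equation}\label{rod}
\Pi=\frac{(-1)^{\ell+1}}{\ell!}\int_\tau^{\tau+r}Z^\ell\,G^{(\ell+1)}(\xi)\dd\xi,\qquad Z=\frac{(\xi-\tau)(\tau+r-\xi)}r .
\end{equation}
Let $X_0=r^2\pr$ and $Y_0=r^2(T-\pr)$. Then $X_0Z=(\xi-\tau)^2$, $Y_0Z=-(\tau+r-\xi)^2$ and $X_0^2Z=Y_0^2Z=0$. As $Z$ vanishes at both endpoints and $\ell\ge2$, we obtain
\begin{equation}\label{flat}
X_0^2\Pi=\Lambda r^5\mathfrak a^{[2]},\qquad Y_0^2\Pi=\Lambda r^5\mathfrak a^{[-2]}.
\end{equation}

Integrating \eqref{prof} by parts $\ell-2$ times expresses it through a Jacobi polynomial:
\begin{equation}\label{jac}
\mathfrak a^{[s]}=-\frac1\Lambda\int_0^1\sigma^{2+s}(1-\sigma)^{2-s}P^{(2+s,2-s)}_{\ell-2}(1-2\sigma)\,G'''(\tau+r\sigma)\dd\sigma .
\end{equation}
This polynomial is bounded by $\binom{\ell+2}4$ on $[-1,1]$ \cite[Theorem~7.32.1]{Szego}. So the sums in Theorem~\ref{thm}(b) converge, and \eqref{Gsym} gives
\begin{equation}\label{Ta}
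|T\mathfrak a^{[2]}|\lesssim(\tau+r)^{-5+},\qquad|T^j\mathfrak a^{[-2]}|\lesssim\tau^{-3-j}(\tau+r)^{-1}.
\end{equation}

\subsection{The global asymptotics}
\begin{proof}[Proof of Theorem~\ref{thm}(b) and (c)]
\emph{The case $s=-2$.} We have $Y=r^2(\nu D^{-1}T-\pr)$. On $\psi$ and $\Pi$, each application of $Y$ or $Y_0$ costs a factor $r(\tau+r)/\tau$. The difference $Y-Y_0=r^2(\nu/D-1)T$ costs only $r/\tau$. By Proposition~\ref{global},
\[
r^{-5}|Y^2\psi|+r^{-5}|(Y^2-Y_0^2)\Pi|\lesssim\tau^{-4+}(\tau+r)^{-1}.
\]
By \eqref{inv-}, \eqref{flat} and \eqref{Ta}, the difference $e=D^{-2}\alpha^{[-2]}-\mathfrak a^{[-2]}$ therefore satisfies
\[
|(\Lambda+6MT)e|\lesssim\tau^{-4+}(\tau+r)^{-1}.
\]
On a slice of constant $\tau$ and for $r\ge15M$, the second derivative of $B$ with respect to $1/r$ is $\Phi$. Hence $B$ has a limit at $\Scrip$, and $|e(1,r)|\lesssim r^{-1}$. We solve the equation for $e$ forwards in $\tau$ at fixed $r$. Its kernel $\exp(-\Lambda(\tau-\tau')/6M)$ decays uniformly in $\ell$, since $\Lambda\ge24$. This proves \eqref{main-}.

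Since $P^{(0,4)}_{\ell-2}(1)=1$, \eqref{jac} gives $r\mathfrak a^{[-2]}\to G''/\Lambda$ as $r\to\infty$. This proves the first formula in (c).

\emph{The case $s=2$.} The operator $w^2X^2=(\pv+\gamma)\pv$ is smooth up to $\mathcal H^+$. It differs from $w^2X_0^2$ by terms that contain $T$ and are supported in $r\le15M$. We use $\psi\in\mathcal S^2$ for $r\le\max(\tau,15M)$, and the last claim of Proposition~\ref{global} for larger $r$. With \eqref{inv+}, \eqref{flat} and \eqref{Ta}, we find that $e=D^2(\alpha^{[2]}-\mathfrak a^{[2]})$ satisfies
\begin{equation}\label{ode+}
(\Lambda-6MT)e=f,\qquad|f|\lesssim(\tau+r)^{-5+}.
\end{equation}

We must exclude the exponentially growing homogeneous solution. By (III), $B\to0$ at $\Scrim$. By \eqref{first+} and \eqref{volt}, also $YB\to0$ there. Along ingoing null rays, $Y$ is the derivative with respect to $1/r$. Hence $|B|\le\frac12r^{-2}\sup|\Phi|$, with the supremum taken over the past of the point on its ray. So $e$ grows at most polynomially in $\tau$, and
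\[
e(\tau)=\frac1{6M}\int_\tau^\infty\exp\Big(-\frac{\Lambda(\tau'-\tau)}{6M}\Big)f(\tau')\dd\tau' .
\]
This proves \eqref{main+}.

On $\mathcal H^+$, the right-hand side of \eqref{inv+} is $\frac1{2M}(T-\frac1{2M})T\Phi$. In \eqref{H}, the integral $\int_0^1\Theta=\frac12\int_0^1\sigma^2P_\ell(1-2\sigma)\dd\sigma$ equals $1/60$ for $\ell=2$ and vanishes for $\ell>2$. Since $\psi\in\mathcal S^2$, on $\mathcal H^+$ we get
\[
(\Lambda-6MT)(D^2\alpha^{[2]})=\frac M{30}\,\delta_{\ell2}\,G^{(4)}(\tau)+O(\tau^{-6+}).
\]
Solving this in the same way as \eqref{ode+}, with $\Lambda=24$ for $\ell=2$, gives the second formula in (c).
\end{proof}

\subsection{Fixed angular modes at bounded radius}
\begin{proof}[Proof of Theorem~\ref{thm}(d)]
Fix $\ell$. For a static field $\alpha^{[2]}=k(r)$, \eqref{teuk} reads
\[
r(r-2M)k''+6(r-M)k'+(6-L)k=0 .
\]
This is Legendre's equation in $r/M-1$, differentiated twice, so $k_\ell$ solves it. Hence
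\[
h_\ell=\frac{X_0^2(rD^2k_\ell)}{\ell(\ell-1)}=r^{\ell+1}+O(r^\ell)
\]
is a static solution of \eqref{RW}. By \eqref{inv+}, $X_0^2h_\ell=(\ell+1)(\ell+2)r^5k_\ell$.

Let $K=r^{-\ell-1}\Pi$. By \eqref{rod},
\[
K=\frac{(-1)^{\ell+1}}{\ell!}\int_0^1\sigma^\ell(1-\sigma)^\ell G^{(\ell+1)}(\tau+r\sigma)\dd\sigma,\qquad\text{so}\qquad T^j\pr^kK=O(\tau^{-\ell-2-j-k}).
\]
Write $\PP(h_\ell K)=\PP(h_\ell K)-\PP_0(r^{\ell+1}K)$. The terms with no derivative on $K$ vanish, since $\PP h_\ell=\PP_0r^{\ell+1}=0$. In the other terms the highest powers of $r$ cancel. Thus $\PP(h_\ell K)=O(r^{\ell-1}\tau^{-\ell-3})$ for $r\le\tau$.

Moreover, $\Phi-h_\ell K=\psi+O(r^{-1})\Pi$ is tame and $O(\tau^{-2+})$. Lemma~\ref{ell} with $n=\ell$ and $\beta=2$ now gives, for bounded $r$,
\[
\Phi=\frac{(-1)^{\ell+1}\ell!}{(2\ell+1)!}\,h_\ell(r)\,G^{(\ell+1)}(\tau)+O(\tau^{-\ell-3+}).
\]
By Lemma~\ref{interp}, this may be differentiated. Insert it into \eqref{inv-} or \eqref{inv+}. On the right-hand side, every term containing $T$ is $O(\tau^{-\ell-3+})$. Solving the ordinary differential equation in $\tau$ as above proves (d).
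\end{proof}

\subsection{Hyperbolic orbits}
\begin{proof}[Proof of Corollary~\ref{cor}]
For $s=2$, differentiating $B=rD^2\alpha^{[2]}$ twice with respect to $1/r$ gives $\Phi|_\Cin=2\A+O_\infty(r^{-1}\log r)$.

For $s=-2$ we have $B|_\Cin=O_\infty(r^{-3})$. By \eqref{c1}, $\pu(w^{-1}XB)=O_\infty(r^{-1})$, so $XB=O_\infty(r^{-2}\log r)$. Then \eqref{c2} gives $\Phi|_\Cin=2\overline\A+O_\infty(r^{-1}\log r)$.

Both fields are therefore admissible with $p=0$, $a=2\A^{[s]}$ and any $p'\in(0,1)$. Since $\lambda_\ell(0)=(-1)^\ell$, \eqref{Gdata} becomes
\[
G_\ell(u)=2M(-1)^{\ell+1}\A^{[s]}_\ell\,u^{-1}+O(u^{-2+}).
\]
By \eqref{jac}, the remainder changes $\mathfrak a^{[s]}$ by $\lesssim\int_0^1\sigma^{2+s}(\tau+r\sigma)^{-5+}\dd\sigma$. This lies within the errors in \eqref{main+} and \eqref{main-}. The leading term gives \eqref{hyp}.

For bounded $r$, the modes $\ell\ge3$ of \eqref{hyp} sum to $O(\tau^{-5})$. The mode $\ell=2$ equals $-\frac M{10}\A^{[s]}_{\ell=2}\tau^{-4}+O(\tau^{-5})$. The formulae along $\Scrip$ and $\mathcal H^+$ follow from Theorem~\ref{thm}(c).
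\end{proof}

\subsection{The tail and the memory}
Consider a solution as in Corollary~\ref{cor} for which \eqref{old2} holds, and let $s=-2$. At $\Scrip$, \eqref{inv-} becomes $(\Lambda+6M\pu)(r\alpha^{[-2]})=F''$. Let $\mathfrak h_\ell$ be the bounded solution of
\[
(\Lambda+6M\pu)\mathfrak h_\ell=F_\ell-F_\ell(-\infty).
\]
Then $\mathfrak h_\ell''-r\alpha^{[-2]}_\ell|_{\Scrip}$ is a multiple of $\exp(-\Lambda u/6M)$. It is bounded as $u\to-\infty$, by \eqref{old2} and Lemma~\ref{early} applied to $T^2\Phi$. So it vanishes.

Up to normalisation, $\mathfrak h$ is therefore the strain that vanishes in the infinite past. By Theorem~\ref{thm}(a),
\[
\mathfrak h(u)=\mathfrak h(+\infty)\Big(1+\frac Mu\Big)+O(u^{-2+}),\qquad\mathfrak h_\ell(+\infty)=2(-1)^{\ell+1}\frac{(\ell-2)!}{(\ell+2)!}\,\overline\A_\ell .
\]
In terms of $U=t-\rho=2u$, the strain has a $1/U$ tail whose coefficient, in every direction, is $2M$ times the memory. Tails of this form are predicted by the classical logarithmic soft graviton theorem \cite{SSS}.

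\section{Conclusion}\label{sec:concl}
Together with \cite{IV,V,KK}, Corollary~\ref{cor} describes the gauge invariant curvature components from $\Scrim$ to future timelike infinity, and it confirms the rates anticipated in \cite[\S7]{IV}.

The two descriptions can be checked against each other. Letting $r\to\infty$ in \eqref{hyp} gives
\[
r^4\mathfrak a^{[2]}_\ell\to\frac{2M(-1)^{\ell+1}\A_\ell}{\ell+2}\int_0^1(1-\sigma)^{\ell-2}\dd\sigma=\frac{2M(-1)^{\ell+1}\A_\ell}{(\ell-1)(\ell+2)}.
\]
This is the coefficient in \eqref{old1}, which our proof did not use. Comparing it with \eqref{new2} shows that the $u^{-3}$ tail determines the $r^{-4}$ violation of peeling, and conversely.

The result has three limitations. It assumes smooth data whose expansion on $\Cin$ can be differentiated arbitrarily often. The error in \eqref{main+} is too large to resolve the late-time counterpart of the $r^{-5}\log^2r$ term of \cite{IV}. Finally, it concerns the linearised theory around Schwarzschild, so it does not settle the nonlinear conjecture of \cite{V}.

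\end{document}
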